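\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ld}{\Delta_{\mathrm{disc}}}

\begin{document}

\title[Observable sets on the lattice: a finite-dimensional proof]
{Observable sets for Schr\"odinger equations on the lattice:
a finite-dimensional proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Zhang proved that, for a discrete Schr\"odinger operator on $\Z$
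with asymptotically constant potential, observability at some time and
observability at any time are both equivalent to a local arithmetic
condition on the observation set. We give a short proof that uses only
linear algebra and Duhamel's formula. The lattice is cut at observed sites.
Each piece then carries a finite system of ordinary differential equations
whose boundary forcing is itself observed. The same argument yields their
theorems on the heat equation and on exterior observability in $\Z^d$.
It also extends the criterion to all potentials with $V(n+1)-V(n)\to0$,
bounded or not.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a solution of the discrete Schr\"odinger
equation from its values on part of the lattice. For a real potential $V$ on
$\Z^d$, put
\[
 H=-\Ld+V,\qquad \Ld f(n)=\sum_{y\sim n}\bigl(f(y)-f(n)\bigr),
\]
where the sum runs over the nearest neighbors of $n$. The equation is
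\begin{equation}\label{eq:S}
 i\partial_tu=Hu,\qquad u(\cdot,0)=u_0\in\ell^2(\Z^d).
\end{equation}
Throughout, intervals of sites consist of integers, and $\|\cdot\|$ without
a subscript is the $\ell^2$ norm or the corresponding operator norm.

\begin{definition}
We call $E\subset\Z^d$ \textbf{observable at time $T>0$} if, for some
constant $C_{\mathrm{obs}}$, all solutions of \eqref{eq:S} obey
\begin{equation}\label{eq:obs}
 \|u_0\|^2\le C_{\mathrm{obs}}\int_0^T\sum_{n\in E}|u(n,t)|^2\dd t .
\end{equation}
The phrases \textbf{at some time} and \textbf{at any time} mean that this
holds for one $T>0$ and for all $T>0$, respectively.
\end{definition}

By duality, \eqref{eq:obs} expresses exact controllability by controls
supported in $E$; see \cite{TW09}. In dimension one, Wan and Zhang
\cite{WZ25} showed that it is governed by the following condition.

\begin{definition}
For finite $S\subset\Z$, let $\g(S)$ be the greatest common divisor of the
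differences of elements of $S$, with $\g(S)=0$ if $|S|\le1$. A set
$E\subset\Z$ satisfies the \textbf{local arithmetic condition (LAC)} if
there is an integer $L\ge1$ with $\g(E\cap[m-L,m+L])=1$ for all $m\in\Z$.
\end{definition}

Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{WZ25}}]\label{thm:main}
Suppose that $d=1$ and $V(n)\to c\in\R$ as $|n|\to\infty$. For
$E\subset\Z$, these three properties are equivalent:
\begin{enumerate}
 \item[(i)] $E$ is observable at some time;
 \item[(ii)] $E$ is observable at any time;
 \item[(iii)] $E$ satisfies LAC.
\end{enumerate}
\end{theorem}

There is no such arithmetic condition on the real line. There, Huang, Wang
and Wang \cite{HWW22} identified the sets observable at some time for the
free equation as the thick sets. Su, Sun and Yuan \cite{SSY} obtained
observability from thick sets at any time, with bounded continuous
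potentials.

The proof in \cite{WZ25}, which is the only earlier one we know, goes through
a resolvent estimate. That estimate is first proved locally for a constant
potential, by a compactness argument in the spectral parameter. Eigenfunctions
of $H$ vanishing on $E$ are then excluded, and a weak compactness argument
restores the potential. Miller's resolvent criterion
\cite[Theorem 5.1]{M05} gives observability at some time. Finally, an
Arzel\`a--Ascoli and analyticity argument passes to any time.

We work directly with \eqref{eq:S} at the given time $T$, and use neither
resolvent estimates, nor subsequences, nor analytic continuation. The key
observation is that, if $a,b\in E$, the solution on the interval $(a,b)$
feels the rest of the lattice only through $u(a,\cdot)$ and $u(b,\cdot)$,
and both of these functions are observed. Thus cutting at points of $E$
produces only terms that are already on the right side of \eqref{eq:obs}.
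Under LAC the pieces can be chosen to have finitely many shapes, and the
problem reduces to one about finitely many matrices.

Several ingredients come from earlier work. The eigenvector test in
Lemma~\ref{lem:block} is the classical Popov--Belevitch--Hautus test
\cite{H69}; see also \cite[Theorem 3.1]{WZ25}. Parlangeli and Notarstefano
\cite{PN12} split the eigenvalue problem of a finite path or cycle at the
observed nodes and derived divisibility criteria from it.
Lemma~\ref{lem:path} is a computation of that kind. From \cite{WZ25} we keep
the ideas of summing estimates over windows, absorbing $V-c$ on distant
windows, and moving inward by the three-term recurrence. The use of truncated
sine waves to prove necessity is also theirs \cite[Lemma 2.3]{WZ25}; a
different choice of frequency lets us replace their three cases by one.
What we add is the cutting of the time-dependent equation on the infinite
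lattice, with the boundary values treated as an observed source term.

The heat equation needs no new argument. Call $E$ \textbf{heat observable at
time $T$} if \eqref{eq:obs} holds for $u=e^{-tH}u_0$.

\begin{theorem}[{\cite[Theorem 1.2]{WZ25}}]\label{thm:heat}
Theorem~\ref{thm:main} remains true with ``heat observable'' in place of
``observable''.
\end{theorem}

For related results on discrete heat equations, see \cite{BJW26,MSST26}. In
particular, M\"unch, Seifert, Stollmann and Tautenhahn \cite{MSST26} use a
truncated periodic eigenfunction to show that the free heat equation on $\Z$
is not null-controllable from $2\Z$.

In higher dimensions, one application of Lemma~\ref{lem:block} gives the
following result.

\begin{theorem}[{\cite[Theorem 1.3]{WZ25}}]\label{thm:ext}
For every $d\ge1$ and every bounded real potential, each subset of $\Z^d$
with finite complement is observable at any time.
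\end{theorem}

Section~\ref{sec:lattice} contains the proofs of these three theorems.
Appendix~\ref{app:slow}, which they do not use, extends
Theorem~\ref{thm:main} to slowly varying potentials. The separate results of
\cite{WZ25} on discrete tori are not discussed here.

\section{Observable sets on lattices}\label{sec:lattice}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $T>0$. For a set of sites $A$, write
\[
 \|u\|_A^2:=\int_0^T\sum_{n\in A}|u(n,t)|^2\dd t .
\]
For a finite set $I$, let $\partial I$ be the set of sites outside $I$ that
have a neighbor in $I$. Let $H_I$ be the submatrix of $H$ with rows and
columns in $I$. We begin with an estimate on a finite set. Its proof is the
same in every dimension.

\begin{lemma}\label{lem:block}
Let $S\subset I\subset\Z^d$ be finite, and let $M$ be a Hermitian matrix on
$\ell^2(I)$ none of whose eigenvectors vanishes identically on $S$. There is
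a constant $C$, depending only on $T$ and on $(I,S,M)$ up to translation,
such that for every potential and every solution of \eqref{eq:S},
\begin{equation}\label{eq:block}
 \|u\|_I\le C\bigl(\|u\|_{S\cup\partial I}+\|H_I-M\|\,\|u\|_I\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Every solution of $i\partial_tw=Mw$ has the form
$w=\sum_\lambda e^{-it\lambda}w_\lambda$, where $\lambda$ runs over the
distinct eigenvalues of $M$ and $Mw_\lambda=\lambda w_\lambda$. The
exponentials are linearly independent on $[0,T]$. So if $\|w\|_S=0$, then
each $w_\lambda$ vanishes on $S$, and $w=0$. Hence $\|\cdot\|_S$ is a norm
on the finite-dimensional space of these solutions, and they all satisfy
$\|w\|_I\le C_0\|w\|_S$ with one constant $C_0$.

The restriction $v=u|_I$ solves $i\partial_tv=Mv+h$, where
\[
 h(n,t)=\bigl((H_I-M)v\bigr)(n,t)-\sum_{y\in\partial I,\ y\sim n}u(y,t).
\]
In particular, $\|h\|_I\le\|H_I-M\|\,\|u\|_I+2d\,\|u\|_{\partial I}$. Take
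$w=e^{-itM}v(0)$. Duhamel's formula and the Cauchy--Schwarz inequality give
$\|v-w\|_I\le T\|h\|_I$. Therefore
\[
 \|u\|_I\le C_0\|w\|_S+T\|h\|_I\le C_0\|u\|_S+(C_0+1)T\|h\|_I ,
\]
and \eqref{eq:block} follows.
\end{proof}

For the rest of this subsection, $d=1$, $H^0:=-\Ld+c$ and $W:=V-c$. The next
lemma contains the arithmetic.

\begin{lemma}\label{lem:path}
Let $\{a,b\}\subset F\subset[a,b]$, with $b-a\ge2$ and $\g(F)=1$, and let
$I=(a,b)$. Then no eigenvector of $H^0_I$ vanishes identically on $F\cap I$.
\end{lemma}

\begin{proof}
Put $\ell=b-a$. For $1\le j\le\ell-1$, the function
$\psi_j(n)=\sin(\pi j(n-a)/\ell)$ vanishes at $a$ and $b$, and restricts to
an eigenvector of $H^0_I$ with eigenvalue $c+2-2\cos(\pi j/\ell)$. These
$\ell-1=|I|$ eigenvalues are distinct, so every eigenvector is a multiple of
some $\psi_j$. If $\psi_j$ vanishes on $F\cap I$, then $\ell$ divides
$j(s-a)$ for all $s\in F$. The numbers $s-a$ have greatest common divisor
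$1$, so $\ell$ divides $j$. This is impossible.
\end{proof}

\begin{proposition}\label{prop:suff}
If $E$ satisfies LAC, then $E$ is observable at time $T$.
\end{proposition}

\begin{proof}
\textbf{Step 1: cutting the lattice.}
Let $L$ be as in LAC. Partition $\Z$ into consecutive intervals $J_k$,
$k\in\Z$, of $2L+1$ sites each, and set
\[
 a_k:=\min(E\cap J_k),\qquad I_k:=(a_k,a_{k+1}),\qquad
 E_k:=E\cap[a_k,a_{k+1}].
\]
Since $E_k\supset E\cap J_k$, we have $\g(E_k)=1$ and
$2\le a_{k+1}-a_k\le4L+1$. By Lemma~\ref{lem:path}, we may apply
Lemma~\ref{lem:block} to $(I,S,M)=(I_k,E\cap I_k,H^0_{I_k})$. Here
$S\cup\partial I=E_k$. Up to translation, only finitely many such triples
occur. Thus, with $C$ independent of $k$,
\begin{equation}\label{eq:piece}
 \|u\|_{I_k}\le C\|u\|_{E_k}+C\Bigl(\max_{I_k}|W|\Bigr)\|u\|_{I_k}.
\end{equation}

\medskip\noindent
\textbf{Step 2: the distant pieces.}
Since $W(n)\to0$, we have $C\max_{I_k}|W|\le\frac12$ for all but finitely
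many $k$. For these $k$, \eqref{eq:piece} gives
$\|u\|_{I_k}\le2C\|u\|_{E_k}$. Choose an integer $R\ge1$ such that the
remaining $I_k$ lie in $(-R,R)$, and let $\Omega:=\{n:|n|\ge R\}$. A site
that belongs to no $I_k$ is in $E$, and a site of $E$ belongs to at most two
of the $E_k$. Squaring and summing, we obtain
\begin{equation}\label{eq:far}
 \|u\|_\Omega^2\le(1+8C^2)\|u\|_E^2 .
\end{equation}

\medskip\noindent
\textbf{Step 3: the center.}
Take $I=[-R,R]$, $S=\{R\}$ and $M=H_I$. If $H_I\psi=\lambda\psi$ and
$\psi(R)=0$, the rows $R,R-1,\dots$ of this equation give successively
$\psi(R-1)=0$, $\psi(R-2)=0,\dots$, so $\psi=0$. Hence
Lemma~\ref{lem:block} applies. As $S\cup\partial I\subset\Omega$, it gives
$\|u\|_I\le C'\|u\|_\Omega$. By conservation of the $\ell^2$ norm and
\eqref{eq:far},
\[
 T\|u_0\|^2=\|u\|_\Z^2\le\|u\|_I^2+\|u\|_\Omega^2
 \le(1+C'^2)(1+8C^2)\|u\|_E^2 . \qedhere
\]
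\end{proof}

For the converse, we test \eqref{eq:obs} on a truncated sine wave.

\begin{proposition}\label{prop:nec}
If $E$ does not satisfy LAC, then $E$ is not observable at time $T$.
\end{proposition}

\begin{proof}
Let $N\ge1$ be an integer, and choose $R$ with $|W(n)|\le1/N$ for $|n|>R$.
There are arbitrarily long intervals $J'$ with $\g(E\cap J')\ne1$. For each
of them, $E\cap J'\subset r+q\Z$ for some integers $r$ and $q\ge2$; if
$|E\cap J'|\le1$, take $q=2$. A long enough $J'$ contains an interval $J$ of
$2N$ sites that is disjoint from $[-R,R]$. Define
\[
 \theta:=\frac{\pi\lfloor q/2\rfloor}{q}\in\Bigl[\frac\pi3,\frac\pi2\Bigr],
 \qquad \lambda:=c+2-2\cos\theta,\qquad
 f(n):=\one_J(n)\sin\bigl(\theta(n-r)\bigr).
\]
Since $q\theta\in\pi\Z$, the function $f$ vanishes on $E$. Group the sites
of $J$ into $N$ adjacent pairs. The inequality
\[
 \sin^2x+\sin^2(x+\theta)=1-\cos\theta\,\cos(2x+\theta)\ge\tfrac12
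\]
shows that $\|f\|^2\ge N/2$.

The untruncated sine is annihilated by $H^0-\lambda$. So $(H^0-\lambda)f$ is
supported on the two endpoints of $J$ and the two sites of $\partial J$,
where its modulus is at most $1$. Also $\|Wf\|\le\sqrt{2N}/N\le2$. Hence
$\|(H-\lambda)f\|\le4$. For $u=e^{-itH}f$, Duhamel's formula now gives
\begin{equation}\label{eq:quasi}
 \|\one_Eu(\cdot,t)\|\le\|e^{-itH}f-e^{-it\lambda}f\|
 \le t\,\|(H-\lambda)f\|\le4t .
\end{equation}
Thus \eqref{eq:obs} would imply $N/2\le\frac{16}{3}C_{\mathrm{obs}}T^3$ for
every $N$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The time $T>0$ was arbitrary. So Proposition~\ref{prop:suff} gives
(iii)$\Rightarrow$(ii), and Proposition~\ref{prop:nec} gives
(i)$\Rightarrow$(iii). The implication (ii)$\Rightarrow$(i) is trivial.
\end{proof}

\subsection{Heat observability on \texorpdfstring{$\Z$}{Z}}

Unitarity was used three times above, and each time a bound on the
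exponential of a bounded operator is enough.

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $u=e^{-tH}u_0$. In the proof of Lemma~\ref{lem:block} we now have
$-\partial_tv=Mv+h$, with the same $h$, and we take $w=e^{-tM}v(0)$. The
functions $e^{-t\lambda}$ are again linearly independent, and
$\|v-w\|_I\le Te^{T\|M\|}\|h\|_I$. So \eqref{eq:block} holds for $u$.

If $E$ satisfies LAC, the three steps of Proposition~\ref{prop:suff}
therefore bound $\|u\|_\Z$ by a constant times $\|u\|_E$. Since
$\|u_0\|\le e^{T\|H\|}\|u(\cdot,t)\|$ for $0\le t\le T$, the set $E$ is heat
observable at time $T$.

If LAC fails, take $f$ and $\lambda$ from the proof of
Proposition~\ref{prop:nec}, and note that $|\lambda|\le|c|+2$. In place of
\eqref{eq:quasi} we get
\[
 \|\one_Ee^{-tH}f\|\le\|e^{-tH}f-e^{-t\lambda}f\|
 \le4T e^{T(\|H\|+|c|+2)},\qquad 0\le t\le T .
\]
This bound is independent of $N$, while $\|f\|^2\ge N/2$. So $E$ is not heat
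observable at time $T$.
\end{proof}

\subsection{Exterior observability in higher dimensions}

The argument is Step 3 above, with a cube in place of an interval.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\Z^d\setminus E\subset(-R,R)^d$, and take $I=[-R,R]^d$,
$S=\{n\in I:n_1=R\}$ and $M=H_I$. Suppose that $H_I\psi=\lambda\psi$ and
$\psi|_S=0$. If $\psi$ vanishes wherever $n_1\ge j$, for some $j\in(-R,R]$,
then the equation at a site $n\in I$ with $n_1=j$ reads $\psi(n-e_1)=0$. By
downward induction on $j$, we get $\psi=0$. Since
$S\cup\partial I\subset E$, Lemma~\ref{lem:block} gives
$\|u\|_I\le C\|u\|_E$. Hence
$T\|u_0\|^2=\|u\|_{\Z^d}^2\le(1+C^2)\|u\|_E^2$.
\end{proof}

\appendix
\section{Slowly varying potentials}\label{app:slow}

The proof of Theorem~\ref{thm:main} compares $V$ with a constant only on
distant intervals of fixed length. The constant may therefore change from one
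interval to the next. This covers different limits at $\pm\infty$, and
potentials such as $\sin\sqrt{|n|}$ or $|n|^\alpha$ with $0<\alpha<1$.

\begin{theorem}\label{thm:slow}
Properties \textup{(i)--(iii)} of Theorem~\ref{thm:main} are equivalent for
every $V:\Z\to\R$ such that $V(n+1)-V(n)\to0$ as $|n|\to\infty$.
\end{theorem}

\begin{proof}
The operator $H$ is self-adjoint on $\{f\in\ell^2:Vf\in\ell^2\}$, and this
domain contains all finitely supported functions. Hence each coordinate of
$u=e^{-itH}u_0$ is $C^1$ in $t$, and \eqref{eq:S} holds at every site. This
is all that the proof of Lemma~\ref{lem:block} uses.

In Step 1 of Proposition~\ref{prop:suff}, apply that lemma with
$M=(-\Ld)_{I_k}$ to $e^{itV(a_k)}u$. This function has the same modulus as
$u$ and solves \eqref{eq:S} with potential $V-V(a_k)$. We obtain
\eqref{eq:piece} with $\max_{I_k}|V-V(a_k)|$ in place of $\max_{I_k}|W|$.
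This quantity tends to $0$ as $|k|\to\infty$, because the $I_k$ have bounded
length. Steps 2 and 3 are unchanged.

In Proposition~\ref{prop:nec}, choose $R$ so that $V$ oscillates by at most
$1/N$ on every interval of $2N$ sites disjoint from $[-R,R]$. Once $J$ has
been chosen, set $c:=V(\min J)$. Then $|V-c|\le1/N$ on $J$, and the rest of
that proof applies as written.
\end{proof}

It is not enough for the increments of $V$ to be uniformly small.

\begin{example}
Let $V(n)=\varepsilon n$ with $\varepsilon\ne0$. The set $E=2\Z$ fails LAC,
but it is observable at any time. Indeed, take $I=(4k,4k+4)$, $S=\{4k+2\}$
and $M=H_I-V(4k)$. Up to translation, this triple does not depend on $k$.
Suppose that $(x,0,y)$ is an eigenvector of $M$. The middle row gives $y=-x$,
so $x,y\ne0$. The other two rows then force the eigenvalue to equal both
$2+\varepsilon$ and $2+3\varepsilon$, which is impossible.
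Lemma~\ref{lem:block}, applied to $e^{itV(4k)}u$, gives
$\|u\|_{(4k,4k+4)}\le C\|u\|_{E\cap[4k,4k+4]}$ with $C$ independent of $k$.
Squaring and summing over $k$ yields $T\|u_0\|^2\le(1+2C^2)\|u\|_E^2$.
\end{example}

\end{document}
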